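\documentclass[reqno]{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\newcommand{\la}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\textbf{Remark}}
\renewenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title[Blowup for subcritical integral equations]{A short blowup analysis for integral equations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the extremal energy solutions of
\[
f^{q-1}(x)=\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad f>0\ \text{ in }\overline\Omega,
\]
on a smooth bounded domain $\Omega\subset\R^n$, as $q$ tends to $\frac{2n}{n+\alpha}$ from the subcritical side. Their blowup was described by Q.~Guo, for $1<\alpha<n$ and for $\alpha>n$. We give a short proof of both theorems by showing that the ratio of the solution to an explicit bubble tends to $1$ uniformly on $\overline\Omega$. The proof starts from the sharp Hardy--Littlewood--Sobolev inequality and its reversed form. It needs no moving planes, Kelvin transform, uniform regularity lifting or equicontinuity estimates.
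\end{abstract}

\maketitle

\noindent\textbf{Keywords} Blowup analysis, Integral equation, Sharp Hardy--Littlewood--Sobolev inequalities, Pohozaev identity

\smallskip
\noindent{\small\bf Mathematics Subject Classification:} 45G05, 35B09, 35B44

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth bounded domain. This paper is about the integral equation
\begin{equation}\label{P}
f^{q-1}(x)=\int_\Omega\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad f(x)>0,\quad x\in\overline\Omega. \tag{$\mathcal P_q$}
\end{equation}
Dou and Zhu \cite{DZ19} and Dou, Guo and Zhu \cite{DGZ} showed that it has extremal energy solutions for subcritical $q$, and none at the critical exponent $q_\alpha:=\frac{2n}{n+\alpha}$. Guo \cite{Guo} determined how these solutions blow up as $q\to q_\alpha$. Our purpose is to give a simpler proof of the two theorems of \cite{Guo}.

We write $p=\frac q{q-1}$, $p_\alpha=\frac{2n}{n-\alpha}$ and
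\[
Ih(x)=\int_{\R^n}\frac{h(y)}{|x-y|^{n-\alpha}}\,dy,\qquad
E(h)=\int_{\R^n}h\,Ih,\qquad \|h\|_q=\Big(\int_{\R^n}|h|^q\Big)^{1/q},
\]
where $h$ is extended by zero if it is given on a subset of $\R^n$. We also set
\begin{equation}\label{rho}
\rho=\Big(\pi^{\frac n2}\frac{\Gamma(\frac\alpha2)}{\Gamma(\frac{n+\alpha}2)}\Big)^{-\frac1\alpha},\qquad \sigma_{n,\alpha}=\rho^{\,n-\alpha}.
\end{equation}

\subsection{For $1<\alpha<n$}
Let $q_\alpha<q<2$, so that $2<p<p_\alpha$. A solution $f_q$ of \eqref{P} is \emph{energy maximizing} if it attains
\[
\xi_q=\sup\big\{E(h)/\|h\|_q^2:\ 0\ne h\in L^q(\Omega)\big\}.
\]
We put $u_q=f_q^{q-1}=If_q$. As in \cite{Guo}, solutions are of class $C^1(\overline\Omega)$, here and for $\alpha>n$.\footnote{This is no restriction. Fix $q$. If $\alpha<n$ and $u_q\in L^s(\Omega)$ with $s\ge p$, Young's inequality gives $u_q\in L^t(\Omega)$ for $\frac1t>\frac1s-\eta$, where $\eta=\frac\alpha n-\frac{p-2}p>0$. So $u_q$ is bounded after finitely many steps. If $\alpha>n$, finiteness of $If_q$ at two points gives $f_q\in L^1$, so $u_q$ is continuous and positive on $\overline\Omega$. In both cases $f_q$ is bounded, and $If_q\in C^1$ because $\alpha>1$.}

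\begin{theorem}\label{T1}
Let $1<\alpha<n$ and let $f_q$ be energy maximizing solutions of \eqref{P}. Let $x_q$ be a maximum point of $u_q$ on $\overline\Omega$, and $\mu_q=u_q(x_q)^{-\frac{p-2}\alpha}$. Every sequence $q\to(q_\alpha)^+$ has a subsequence along which

{\rm(i)} $u_q(x_q)\to\infty$, and $x_q$ converges to an interior point $x_0\in\Omega$;

{\rm(ii)} $u_q(x)\le C\big(\frac{\mu_q}{\mu_q^2+|x-x_q|^2}\big)^{\frac{n-\alpha}2}$ on $\overline\Omega$, with $C$ independent of $q$;

{\rm(iii)} $u_q(x_q)u_q(x)\to\sigma_{n,\alpha}|x-x_0|^{\alpha-n}$ for all $x\in\overline\Omega\setminus\{x_0\}$.

\noindent More precisely, $\mu_q\to0$, $\mu_q^{n-\alpha}u_q(x_q)^2\to1$ and, uniformly on $\overline\Omega$,
\begin{equation}\label{main}
u_q(x_q)u_q(x)=\big(\sigma_{n,\alpha}+o(1)\big)\big(\rho^2\mu_q^2+|x-x_q|^2\big)^{\frac{\alpha-n}2}.
\end{equation}
\end{theorem}

Assertions (i)--(iii) are Theorem 1.1 of \cite{Guo}. They parallel the results of Han \cite{Han} and Rey \cite{Rey} on the nearly critical Dirichlet problem, and the proof in \cite{Guo} follows Han's scheme. It first keeps $x_q$ away from $\partial\Omega$ by a Kelvin transform and moving planes. It then identifies the rescaled limit through the classification of entire solutions \cite{CLO,Li}, and obtains (ii) by a second Kelvin transform and regularity lifting. Finally it deduces (iii) from convergence to a Dirac mass and equicontinuity.

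We prove \eqref{main} first, knowing nothing about the position of $x_q$. A weak limit of the rescaled solutions is extremal for the Hardy--Littlewood--Sobolev (HLS) inequality, so it is a bubble. The main step is Lemma \ref{L-ratio}: the part of the solution that lies where its potential exceeds twice the limiting potential has small mass, and maximality forces such a part to vanish. Dominated convergence then gives \eqref{main}, which contains (ii) and (iii). The boundary is excluded last, by inserting \eqref{main} in the identity $\int_{\partial\Omega}u_q^p\,\nu\,dS=0$.

Several ingredients are known. The rescaling and the comparison of energies are in \cite{Guo}, and Choi and Kim \cite{CK} also obtain an HLS extremal as a rescaled limit, for the fractional Lane--Emden system. Showing that an exceptional set is null by an integral inequality on that set is the device of Chen, Li and Ou \cite{CLO}. They compare a solution with its reflection, and we compare it with its limit. For elliptic equations, Pohozaev identities are an established way to exclude boundary concentration; see Frank, K\"onig and Kova\v r\'ik \cite[Section 2.4]{FKK} and the references there. The identity we use is the translation counterpart of the one in \cite{DZ19}.

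\subsection{For $\alpha>n$}
Let $0<q<q_\alpha$, so that $p_\alpha<p<0$. A solution $f_q$ of \eqref{P} is \emph{energy minimizing} if it attains
\[
\xi_q=\inf\big\{E(h)/\|h\|_q^2:\ 0\ne h\in L^q(\Omega),\ h\ge0\big\}.
\]
Again $u_q=f_q^{q-1}$. The power is now negative, so $f_q$ is largest where $u_q$ is smallest.

\begin{theorem}\label{T2}
Let $\alpha>n$ and let $f_q$ be energy minimizing solutions of \eqref{P}. Let $x_q$ be a minimum point of $u_q$ on $\overline\Omega$, and $\mu_q=u_q(x_q)^{-\frac{p-2}\alpha}$. Every sequence $q\to(q_\alpha)^-$ has a subsequence along which

{\rm(i)} $u_q(x_q)\to0$, and $x_q$ converges to an interior point $x_0\in\Omega$;

{\rm(ii)} $u_q(x)\ge c\big(\frac{\mu_q}{\mu_q^2+|x-x_q|^2}\big)^{\frac{n-\alpha}2}$ on $\overline\Omega$, with $c>0$ independent of $q$;

{\rm(iii)} $u_q(x_q)u_q(x)\to\sigma_{n,\alpha}|x-x_0|^{\alpha-n}$ for all $x\in\overline\Omega\setminus\{x_0\}$.

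\noindent More precisely, $\mu_q\to0$, $\mu_q^{n-\alpha}u_q(x_q)^2\to1$, and \eqref{main} holds uniformly on $\overline\Omega$.
\end{theorem}

Here (i)--(iii) are Theorem 1.2 of \cite{Guo}, proved there with another moving plane argument and Li's classification \cite{Li} for negative exponents. Our proof is that of Theorem \ref{T1} with the energy inequalities reversed. In this range the decay of the rescaled solutions comes from the triangle inequality (Lemma \ref{L-growth}). That estimate is also in \cite{Guo}, and we include its proof.

Apart from basic real analysis, the only result we quote in either proof is Theorem A below, on which \cite{Guo} also relies.

\section{Blowup for $1<\alpha<n$}\label{S2}

The following sharp inequalities are due to Lieb \cite{Lieb} for $\alpha<n$ and to Dou and Zhu \cite{DZ15} for $\alpha>n$ (see also \cite[Theorem A]{DGZ}).

\begin{theoremA}
Let $\alpha>0$, $\alpha\ne n$. There is $N=N(n,\alpha)>0$ such that all nonnegative $h\in L^{q_\alpha}(\R^n)$ satisfy
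\[
E(h)\le N\|h\|_{q_\alpha}^2\quad\text{if }\alpha<n,\qquad\quad
E(h)\ge N\|h\|_{q_\alpha}^2\quad\text{if }\alpha>n.
\]
For $h\neq0$, equality holds if and only if, for some $a,r>0$ and $z_0\in\R^n$,
\begin{equation}\label{bubble}
h(z)=a\big(1+|z-z_0|^2/r^2\big)^{-\frac{n+\alpha}2}\quad\text{a.e.}
\end{equation}
\end{theoremA}

The notation that follows serves for both ranges of $\alpha$. We work along a sequence $q\to q_\alpha$, discard finitely many terms when needed, and assume $x_q\to x_0\in\overline\Omega$. Constants $C,c>0$ do not depend on $q$. Put $B_R=B(0,R)$, $\la z=1+|z|$ and
\[
M=N^{-\frac n\alpha},\qquad V(z)=\big(1+|z|^2/\rho^2\big)^{\frac{\alpha-n}2},\qquad
G=V^{p_\alpha-1}=\big(1+|z|^2/\rho^2\big)^{-\frac{n+\alpha}2}.
\]
Fix $\beta$ with $\max\{n,\alpha\}<\beta<n+\alpha$. Since $(n-\alpha)(p-1)\to n+\alpha$, we have
\begin{equation}\label{beta}
V^{p-1}+G\le C\la z^{-\beta}.
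\end{equation}

Let $\Omega_q=(\Omega-x_q)/\mu_q$. Define $g_q(z)=f_q(x_q+\mu_qz)/f_q(x_q)$ on $\Omega_q$ and $g_q=0$ elsewhere, and let $v_q=Ig_q$ on all of $\R^n$. By \eqref{P} and the choice of $\mu_q$, we have $v_q(z)=u_q(x_q+\mu_qz)/u_q(x_q)$ on $\overline{\Omega}_q$. As $x_q$ is a maximum point of $f_q$,
\begin{equation}\label{resc}
g_q=v_q^{p-1}\mathbf 1_{\Omega_q}\le1,\qquad v_q(0)=1,\qquad M_q:=\int g_q^q=E(g_q).
\end{equation}
A change of variables gives
\begin{equation}\label{tau}
M_q=\tau_q\int_\Omega f_q^q,\qquad
\tau_q:=\frac{\mu_q^{\alpha-n}}{u_q(x_q)^2}=\mu_q^{\theta_q},\qquad
\theta_q:=\frac{(n-\alpha)(p_\alpha-p)}{p-2}\to0.
\end{equation}
For the rest of this section $1<\alpha<n$, unless stated otherwise.

\begin{lemma}\label{L-energy}
We have $\mu_q\le C$, $\ \limsup\tau_q\le1$ and $\limsup\int_\Omega f_q^q\le M$.
\end{lemma}

\begin{proof}
By \eqref{resc}, $1=v_q(0)\le\int_{|y|\le\operatorname{diam}\Omega/\mu_q}|y|^{\alpha-n}dy=C\mu_q^{-\alpha}$. Since $\theta_q\to0^+$, the first two claims follow.

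Let $h$ be the restriction to $\Omega$ of a function \eqref{bubble} with $z_0\in\Omega$. Then $\liminf\xi_q\ge E(h)/\|h\|_{q_\alpha}^2$. This quotient is dilation invariant, so it tends to $N$ as $r\to0$. Hence $\liminf\xi_q\ge N$. By \eqref{P}, $\int f_q^q=E(f_q)=\xi_q\|f_q\|_q^2$, that is, $\int f_q^q=\xi_q^{q/(q-2)}$. The last claim follows because $q/(q-2)\to-n/\alpha$.
\end{proof}

\begin{lemma}\label{L-limit}
Along a subsequence, $g_q\to G$ a.e., $v_q\to IG=V$ everywhere, and
\[
M_q\to M=\int G^{q_\alpha},\qquad\tau_q\to1,\qquad\mu_q\to0.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Pass to a subsequence with $g_q\to g$ weak-$*$ in $L^\infty(\R^n)$. Then $0\le g\le1$. Put $v=Ig$ and $m=\int g^{q_\alpha}$. By Lemma \ref{L-energy}, $\limsup M_q\le M$. Since $\alpha-n+\frac np\to\frac{\alpha-n}2$, H\"older's inequality gives, for all $z$ and all $R\ge1$,
\[
\int_{|y-z|>R}\frac{g_q(y)}{|z-y|^{n-\alpha}}\,dy\le CM_q^{1/q}R^{\alpha-n+\frac np}\le CR^{\frac{\alpha-n}4}.
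\]
On $|y-z|\le R$ the kernel is integrable. Hence the $v_q$ are uniformly bounded and $v_q\to v$ pointwise. In particular $v(0)=1$, so $g\ne0$ and $v>0$.

The functions $k_q:=\min\{1,v_q^{p-1}\}\ge g_q$ converge boundedly to $\min\{1,v^{p_\alpha-1}\}$. Therefore
\begin{equation}\label{sub}
g\le v^{p_\alpha-1}\quad\text{a.e.},
\end{equation}
and so $g^{q_\alpha}\le gv$. Also $\int_{B_R}gv=\lim\int_{B_R}g_qv_q\le\liminf M_q$ for every $R$. Thus
\[
0<m\le E(g)\le\liminf M_q\le\limsup M_q\le M.
\]
Theorem A reads $E(g)\le m\,(m/M)^{\alpha/n}$, which forces $m\ge M$. We conclude that
\begin{equation}\label{equal}
m=E(g)=\lim M_q=M.
\end{equation}

\noindent\textbf{Step 2.} By \eqref{equal}, \eqref{tau} and Lemma \ref{L-energy}, $\tau_q\to1$. By \eqref{equal}, $g$ gives equality in Theorem A, so it has the form \eqref{bubble}. The continuous function $gv-g^{q_\alpha}$ has one sign and integral zero, hence $g=v^{p_\alpha-1}$ everywhere. Then $g(0)=1=\max g$, so $z_0=0$ and $a=1$. Moreover
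\[
1=v(0)=r^\alpha\int_{\R^n}\frac{|y|^{\alpha-n}\,dy}{(1+|y|^2)^{\frac{n+\alpha}2}}
=r^\alpha\pi^{\frac n2}\frac{\Gamma(\frac\alpha2)}{\Gamma(\frac{n+\alpha}2)}.
\]
By \eqref{rho}, $r=\rho$. Thus $g=G$ and $v=V$.

Now $k_q\to G$ boundedly, so the nonnegative functions $k_q-g_q$ tend to $0$ weak-$*$, and therefore in $L^1_{\rm loc}$. Along a subsequence, $g_q\to G$ a.e. Finally $\mu_q\to0$, because $G>0$ while $g_q(z)=0$ for $|z|>\operatorname{diam}\Omega/\mu_q$.
\end{proof}

To make the convergence uniform we use the following form of dominated convergence.

\begin{lemma}\label{L-dom}
Let $\alpha>0$, $\alpha\ne n$. If $|d_q(y)|\le C\la y^{-\beta}$ and $d_q\to0$ a.e., then $Id_q/V\to0$ uniformly on $\R^n$.
\end{lemma}

\begin{proof}
We have $1/V(z)\le C\la z^{n-\alpha}$. Let $\alpha<n$ and $0<\delta<\frac12$. On the ball $|y-z|<\delta\la z$ we have $\la y\ge\la z/2$. Integrating over this ball and its complement gives
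\[
\la z^{n-\alpha}|Id_q(z)|\le C\delta^\alpha\la z^{n-\beta}+\delta^{\alpha-n}\|d_q\|_1\le C\delta^\alpha+\delta^{\alpha-n}\|d_q\|_1 .
\]
Here $\|d_q\|_1\to0$ since $\beta>n$, and $\delta$ is arbitrary. If $\alpha>n$, then $|z-y|\le\la z\la y$ bounds the left side by $\int\la y^{\alpha-n}|d_q|$, which tends to $0$ since $\beta>\alpha$.
\end{proof}

We come to the main step.

\begin{lemma}\label{L-ratio}
Along the subsequence of Lemma \ref{L-limit}, $v_q/V\to1$ uniformly on $\R^n$.
\end{lemma}

\begin{proof}
Let $A_q=\{v_q>2V\}$, and split $g_q=h_q+b_q$ with $b_q=g_q\mathbf 1_{A_q}$. By \eqref{resc} and \eqref{beta}, $h_q\le(2V)^{p-1}\le C\la z^{-\beta}$. Every point eventually lies outside $A_q$, so $h_q\to G$ a.e. Lemma \ref{L-dom} with $d_q=h_q-G$ gives
\begin{equation}\label{good}
Ih_q/V\to1\quad\text{uniformly on }\R^n.
\end{equation}
It remains to show that $b_q=0$ a.e.\ for $q$ close to $q_\alpha$.

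Since $h_q^q\le h_q$, dominated convergence gives $\int h_q^q\to\int G^{q_\alpha}=M$. Hence
\[
\varepsilon_q:=\int b_q^q=M_q-\int h_q^q\to0.
\]
By \eqref{good}, $Ih_q\le\frac32V\le\frac34v_q$ on $A_q$. As $v_q=Ih_q+Ib_q$, it follows that $v_q\le4Ib_q$ on $A_q$. Rescaling multiplies $E(h)/\|h\|_q^2$ by a factor independent of $h$, so $g_q$ maximizes this quotient on $L^q(\Omega_q)$, with value $M_q^{1-2/q}$. Therefore
\[
\varepsilon_q=\int b_qv_q\le4E(b_q)\le4M_q^{1-\frac2q}\|b_q\|_q^2=4\Big(\frac{\varepsilon_q}{M_q}\Big)^{\frac2q-1}\varepsilon_q .
\]
Since $\frac2q-1\to\frac\alpha n>0$, the coefficient of $\varepsilon_q$ on the right tends to $0$. So $\varepsilon_q=0$ for $q$ close to $q_\alpha$.
\end{proof}

\noindent\textbf{Proof of \eqref{main}, (ii) and (iii) of Theorem \ref{T1}.}
By Lemma \ref{L-ratio}, uniformly for $x\in\overline\Omega$,
\[
u_q(x_q)u_q(x)=u_q(x_q)^2\,v_q\Big(\frac{x-x_q}{\mu_q}\Big)
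=\frac{1+o(1)}{\tau_q}\,\rho^{\,n-\alpha}\big(\rho^2\mu_q^2+|x-x_q|^2\big)^{\frac{\alpha-n}2}.
\]
As $\tau_q\to1$, this is \eqref{main}. Since $\mu_q\to0$ and $x_q\to x_0$, we get (iii). Multiplying \eqref{main} by $1/u_q(x_q)=\tau_q^{1/2}\mu_q^{(n-\alpha)/2}$, we get
\begin{equation}\label{two}
c\Big(\frac{\mu_q}{\mu_q^2+|x-x_q|^2}\Big)^{\frac{n-\alpha}2}\le u_q(x)\le
C\Big(\frac{\mu_q}{\mu_q^2+|x-x_q|^2}\Big)^{\frac{n-\alpha}2},
\end{equation}
which contains (ii). \hfill$\Box$

\medskip
\noindent\textbf{Proof of (i) of Theorem \ref{T1}.}
We have $u_q(x_q)=\tau_q^{-1/2}\mu_q^{(\alpha-n)/2}\to\infty$. Let $\nu$ be the outer unit normal of $\partial\Omega$. The divergence theorem and $u_q=If_q$ give
\begin{equation}\label{poh}
\int_{\partial\Omega}u_q^p\,\nu\,dS=p\int_\Omega f_q\nabla u_q
=p(\alpha-n)\int_\Omega\int_\Omega\frac{f_q(x)f_q(y)\,(x-y)}{|x-y|^{n-\alpha+2}}\,dx\,dy=0.
\end{equation}
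Indeed, the last integrand is antisymmetric, and it is integrable because $\alpha>1$.

Put $w_q=(u_q(x_q)u_q)^p$. By \eqref{main}, $w_q\to\sigma_{n,\alpha}^{p_\alpha}|x-x_0|^{-2n}$ at every point of $\overline\Omega$, the limit at $x_0$ being $+\infty$. The convergence is uniform outside any ball centred at $x_0$. Suppose that $x_0\in\partial\Omega$, and choose such a ball $B$ with $\nu\cdot\nu(x_0)\ge\frac12$ on $\partial\Omega\cap B$. The component of \eqref{poh} along $\nu(x_0)$ gives
\[
\frac12\int_{\partial\Omega\cap B}w_q\,dS\le\int_{\partial\Omega\setminus B}w_q\,dS\le C.
\]
By Fatou's lemma $\int_{\partial\Omega\cap B}|x-x_0|^{-2n}dS<\infty$, which is false. Hence $x_0\in\Omega$. \hfill$\Box$

\section{Blowup for $\alpha>n$}

We keep the notation of Section \ref{S2}, including \eqref{beta}--\eqref{tau}, and put $\gamma=\alpha-n>0$. Now $v_q\ge1$ on $\Omega_q$. In the proof of Lemma \ref{L-energy}, the bound on $\mu_q$ and the identity $\int f_q^q=\xi_q^{q/(q-2)}$ are unchanged. This time $\theta_q\to0^-$, and the same test functions give $\limsup\xi_q\le N$, as $\xi_q$ is an infimum. Thus
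\begin{equation}\label{energy2}
\mu_q\le C,\qquad\liminf\tau_q\ge1,\qquad\liminf\int_\Omega f_q^q\ge M.
\end{equation}

\begin{lemma}\label{L-growth}
On $\R^n$ we have $v_q\le C\la z^\gamma$ and $g_q\le C\la z^{-\beta}$.
\end{lemma}

\begin{proof}
Let $S_q=\int g_q$. Since $g_q\le1$ and $\int|y|^\gamma g_q=v_q(0)=1$, we have $S_q\le|B_1|+1$. Integrating $|z-y|^\gamma\le2^\gamma(|z|^\gamma+|y|^\gamma)$ and $|z|^\gamma\le2^\gamma(|z-y|^\gamma+|y|^\gamma)$ against $g_q(y)\,dy$ gives
\[
v_q(z)\le2^\gamma\big(S_q|z|^\gamma+1\big),\qquad S_q|z|^\gamma\le2^\gamma\big(v_q(z)+1\big).
\]
The first inequality proves the bound on $v_q$. In particular $g_q=v_q^{p-1}\ge c$ on $\Omega_q\cap B_1$. This set has measure $\mu_q^{-n}|\Omega\cap B(x_q,\mu_q)|\ge c$, because $\Omega$ is smooth and $\mu_q\le C$. So $S_q\ge c$. On $\Omega_q$, the second inequality and $v_q\ge1$ now give $v_q\ge cV$. Since $p<0$, the bound on $g_q$ follows from \eqref{beta}.
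\end{proof}

\begin{lemma}\label{L-limit2}
The conclusions of Lemmas \ref{L-limit} and \ref{L-ratio} hold for $\alpha>n$.
\end{lemma}

\begin{proof}
Take a weak-$*$ limit $g$ of $g_q$ along a subsequence, and put $v=Ig$, $m=\int g^{q_\alpha}$. By Lemma \ref{L-growth}, the functions $\la y^\gamma g_q$ have the common integrable majorant $C\la y^{\gamma-\beta}$. Hence $v_q\to v$ pointwise and
\[
M_q=\int g_q(v_q-v)+\int g_qv\to\int gv=E(g).
\]
Also $m<\infty$, since $\beta q_\alpha>n$. As before, $v(0)=1$, $v>0$ and \eqref{sub} holds. Since $p_\alpha-1<0$, \eqref{sub} now gives $g^{q_\alpha}\ge gv$. Together with \eqref{tau} and \eqref{energy2}, this yields
\[
m\ge E(g)=\lim M_q\ge M.
\]
Theorem A reads $E(g)\ge m\,(m/M)^{\alpha/n}$, which forces $m\le M$. So \eqref{equal} holds. Step 2 of the proof of Lemma \ref{L-limit} now applies word for word, with \eqref{energy2} in place of Lemma \ref{L-energy}. Finally, Lemma \ref{L-growth} allows us to take $d_q=g_q-G$ in Lemma \ref{L-dom}, and so $v_q/V\to1$ uniformly.
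\end{proof}

\noindent\textbf{Proof of Theorem \ref{T2}.}
The derivation of \eqref{main}, (iii) and \eqref{two} in Section \ref{S2} used only $\tau_q\to1$, $\mu_q\to0$ and the uniform convergence $v_q/V\to1$. Lemma \ref{L-limit2} provides these, and (ii) is the lower bound in \eqref{two}. Next, $u_q(x_q)=\tau_q^{-1/2}\mu_q^{\gamma/2}\to0$. The proof that $x_0\in\Omega$ used only \eqref{main}, $\mu_q\to0$ and \eqref{poh}, so it applies as well, since $\alpha>n\ge1$. (For $n=1$, $dS$ is the counting measure, and the contradiction comes from $w_q(x_0)\to\infty$.) \hfill$\Box$

\begin{remark}
The position of $x_0$ is left open in \cite{Guo}. In both ranges of $\alpha$, passing to the limit in $\int_{\partial\Omega}w_q\,\nu\,dS=0$ gives $\int_{\partial\Omega}|y-x_0|^{-2n}\nu(y)\,dS(y)=0$. By the divergence theorem, $x_0$ is therefore a critical point of
\[
H(x)=\int_{\R^n\setminus\Omega}\frac{dy}{|x-y|^{2n}},\qquad x\in\Omega.
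\]
The same function appears in the work of Guo, Yao and Yu \cite{GYY}, who prove that least energy solutions of a related problem for the logarithmic Laplacian concentrate at a minimum point of $H$.
\end{remark}

\end{document}
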